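\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=24cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\hLa}{\widehat\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rel}{\rightsquigarrow}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}}

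\title{Lorentzian affine groups with nonempty domain of discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which discrete groups of affine Lorentzian transformations of $\R^n$ act properly discontinuously on some nonempty open set.
\end{abstract}

\section{Introduction}

Non-amenable groups of affine Lorentzian transformations are known to acquire domains of discontinuity in two ways. The first was found by Margulis \cite{Margulis}: certain free groups act properly on the whole of $\R^{2,1}$, and their Margulis invariants then all have the same sign; see also \cite{Drumm, GLM} and the survey \cite{DDGS}. The second is causal. Mess \cite{Mess} and Bonsante \cite{Bonsante} showed that affine deformations of uniform lattices act properly on convex sets called regular domains, and Barbot \cite{Barbot} extended this to convex-cocompact groups. Kapovich and Leeb \cite{KL} used Anosov subgroups of $O(n,2)$ to construct domains of discontinuity for all groups with faithful convex-cocompact linear part, and asked:

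\begin{question}\label{q}
When does a discrete group of affine transformations of $\R^n$ act properly discontinuously on some nonempty open set?
\end{question}

We answer this question for all discrete subgroups $\Ga<\R^n\rtimes O(n-1,1)$. The linear part $\ell:\Ga\to O(n-1,1)$ need not be faithful or irreducible, and $\Ga$ need not be finitely generated. For virtually solvable groups the answer is a rank condition (Proposition \ref{prop:solvable}). For all other groups, the two mechanisms above turn out to be the only ones.

Suppose that $\Ga$ is not virtually solvable. Let $\La\subset\partial_\infty\HH^{n-1}$ be the limit set of $\ell(\Ga)$, and let $V_1\subset V=\R^{n-1,1}$ be the Lorentzian subspace spanned by $\La$. Let $\Ga^\circ\triangleleft\Ga$ be the subgroup, of index at most $4$, whose linear parts restrict to the identity component of $O(V_1)$. If $\La$ lies in a circle, i.e.\ $\dim V_1=3$, then each $h\in\Ga^\circ$ with loxodromic linear part has a Margulis invariant $\alpha(h)\in\R$. We say that $\Ga$ is of {\em Margulis type} if $\dim V_1=3$ and either $\alpha(h)\ge0$ for all such $h$, or $\alpha(h)\le 0$ for all such $h$. A {\em regular domain} is the interior, assumed nonempty, of the intersection of the futures (or of the pasts) of a family of null hyperplanes which are not all parallel.

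Our main result is:

\begin{thm}\label{thm:main}
Let $\Ga<\R^n\rtimes O(n-1,1)$ be a discrete subgroup which is not virtually solvable. Then $\Ga$ acts properly discontinuously on a nonempty open subset of $\R^{n-1,1}$ if and only if

{\rm (a)} $\Ga^\circ$ preserves a regular domain, or

{\rm (b)} $\Ga$ is of Margulis type.

\noindent If both conditions fail and $\ell(\Ga)$ is irreducible, then $\Ga$ has a dense orbit in $\R^{n-1,1}$.
\end{thm}

Outside of case (b) we also find the domain. Let $\hLa$ be the closure, in the space of null hyperplanes, of the set of attracting hyperplanes of loxodromic elements. Let $\Th(\hLa)\subset V$ be the union of the hyperplanes in $\hLa$.

\begin{thm}\label{thm:largest}
If $\Ga$ is as above and is not of Margulis type, then $V\setminus\Th(\hLa)$ is the largest invariant open set on which $\Ga$ acts properly discontinuously.
\end{thm}

For geometrically finite groups, condition (a) can be read off from the cusps.

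\begin{cor}\label{cor:gf}
Suppose that $\ell$ is faithful with non-elementary geometrically finite image. Then {\rm (a)} holds if and only if every parabolic element of $\Ga^\circ$ preserves a null hyperplane, and this is automatic in cusps of rank $\ge2$. In particular:

1. If there are no cusps of rank one, for instance if $\ell(\Ga)$ is any lattice and $n\ge4$, then $\Ga$ has a nonempty domain of discontinuity.

2. If $\La$ does not lie in a circle, then $\Ga$ has a nonempty domain of discontinuity if and only if every parabolic element of $\Ga^\circ$ preserves a null hyperplane.
\end{cor}

Thus the theorem of \cite{KL} extends to groups with cusps of higher rank. It fails for groups with a cusp of rank one, in every dimension $n\ge3$ (Example \ref{ex}).

The extension of (a) to geometrically finite groups was posed as a problem by Barbot \cite{Barbot}, who showed that (a) can fail for the thrice-punctured sphere group. For lattices in dimension $n=3$ the criterion for (a) is known; see Nie and Seppi \cite{NS}, who also treat other convex cones, and see \cite{Ablondi} for divisible cones in higher dimension. The set $\hLa$ and its relation to regular domains are due to Barbot. On the negative side, Margulis' opposite sign lemma \cite{Margulis} and the theorem of Abels, Margulis and Soifer \cite{AMS} exclude proper actions on the {\em whole} space when the invariants have both signs, respectively when $n\ge4$ and the linear part is Zariski dense. Their idea of cancelling translations in the neutral directions (see also \cite{Smilga}) underlies our Section \ref{sec:recurrence}, where it is used to exclude proper actions on {\em every} open set. A sufficient condition for a domain of discontinuity in a flag-manifold to be the largest one is given in \cite{CLSS}. We do not address Question \ref{q} for affine groups which are neither Lorentzian nor virtually solvable, and for groups of Margulis type we prove only that a domain exists.

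In Section \ref{sec:limit} we show that $\Ga$ acts properly on the complement of $\Th(\hLa)$, and that this complement is nonempty exactly in case (a). In Section \ref{sec:recurrence}, the main step, we show that no point of $\Th(\hLa)$ is wandering unless $\Ga$ is of Margulis type. Section \ref{sec:solvable} deals with virtually solvable groups. In Section \ref{sec:main} we find wandering points for groups of Margulis type and complete the proofs.

\section{Geometric preliminaries}\label{sec:prelim}

{\bf Wandering points.} Let $G<\Aff(\R^n)$ be a closed subgroup. As in \cite{Frances}, two points are {\em dynamically related}, $x\sim y$, if there are $g_k\to\infty$ in $G$ and $x_k\to x$ with $g_kx_k\to y$. The action on an invariant open set is proper if and only if no two points of this set are related. A point $x$ is {\em wandering} if $x\not\sim x$. The wandering points form an invariant open set $\Om(G)$. A wandering point has an open neighborhood $U$ for which $\{g: gU\cap U\ne\emptyset\}$ is relatively compact, and then $G$ acts properly on $GU$. So Question \ref{q} asks when $\Om(\Ga)\neq\emptyset$.

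\begin{lem}\label{lem:index}
If $S\triangleleft G$ is closed and cocompact, then $\Om(S)\ne\emptyset$ if and only if $\Om(G)\ne\emptyset$.
\end{lem}
\begin{proof}
Clearly $\Om(G)\subset\Om(S)$. Suppose that $\Om(G)=\emptyset$. For each compact $C\subset G$ and each $\epsilon>0$, the set of $x$ with $|gx-x|<\epsilon$ for some $g\notin C$ is open and dense. By Baire's theorem, for a dense set of points $x$ there are $g_k\to\infty$ with $g_kx\to x$. We may assume that the cosets $g_kS$ converge. For $k\gg j\gg1$ we then have $g_kg_j^{-1}=sg'$, with $g'$ close to $1$ and $s\in S$ far from $1$. Since $s$ maps $g'g_jx$ to $g_kx$, the point $x$ is not in the open set $\Om(S)$.
\end{proof}

\topic{Null directions.} We write an affine Lorentzian transformation as $\ga x=\ell(\ga)x+c(\ga)$. In Sections \ref{sec:prelim}--\ref{sec:recurrence} we assume that $n\ge3$ and that $\ga$ preserves the time orientation. Fix a future vector $e_0$ with $\ip{e_0}{e_0}=-1$ and the Euclidean norm $|v|^2=\ip vv+2\ip v{e_0}^2$. We identify $\partial_\infty\HH^{n-1}$ with the sphere
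$$
\Sph=\{\xi\in V: \ip\xi\xi=0,\ \ip\xi{e_0}=-1\}.
$$
For $\xi\in\Sph$ put $\bar\xi=2e_0-\xi$ and $N_\xi=\{\xi,\bar\xi\}^\perp\cong\xi^\perp/\R\xi$. Then $V=\R\xi\oplus N_\xi\oplus\R\bar\xi$. The action $\ga\cdot\xi$ on $\Sph$ and the factor $\la(\ga,\xi)>0$ are defined by $\ell(\ga)\xi=\la(\ga,\xi)\,\ga\cdot\xi$. The map $\ell(\ga)$ induces isometries $R(\ga,\xi):N_\xi\to N_{\ga\cdot\xi}$.

Let $\|\ga\|=\exp d(e_0,\ell(\ga)e_0)$ be the operator norm of $\ell(\ga)$. If $\|\ga\|>1$, the Cartan decomposition gives points $\eta^\pm=\eta^\pm(\ga)=\eta^\mp(\ga^{-1})\in\Sph$ such that
\begin{equation}\label{eq:cartan}
\ell(\ga)\bar\eta^-=\|\ga\|\,\eta^+,\qquad \ell(\ga)N_{\eta^-}=N_{\eta^+},\qquad \ell(\ga)\eta^-=\|\ga\|^{-1}\bar\eta^+ .
\end{equation}
If $\xi$ stays a definite distance away from $\eta^-$, then $\la(\ga,\xi)\asymp\|\ga\|$ and $\ga\cdot\xi=\eta^++O(\|\ga\|^{-1})$. We write $\ga_k\to(\xi^-,\xi^+)$ if $\|\ga_k\|\to\infty$ and $\eta^\pm(\ga_k)\to\xi^\pm$. This is equivalent to locally uniform convergence $\ga_k\to\xi^+$ on $\Sph\setminus\{\xi^-\}$. If moreover $\xi^-\ne\xi^+$, then $\ell(\ga_k)$ is eventually loxodromic and its fixed points tend to $\xi^\pm$. We call $\ga$ loxodromic or parabolic if $\ell(\ga)$ is.

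A subgroup of $O(n-1,1)$, discrete or not, is {\em non-elementary} if it has no finite orbit in $\HH^{n-1}\cup\Sph$. Its limit set $\La$ is then perfect and minimal, and the pairs $(h^+,h^-)$ of attracting and repelling fixed points of loxodromic elements are dense in $\La\times\La$; see \cite{CG} or \cite[Chapter 7]{DSU}.

\topic{Null hyperplanes.} We identify the space $\J$ of null hyperplanes with $\Sph\times\R$, by letting $(\xi,s)$ stand for $\{x:\ip x\xi=s\}$. We call $\xi$ the {\em direction} of this hyperplane. Its future is $\{x:\ip x\xi<s\}$. For every $x\in V$,
\begin{equation}\label{eq:action}
\ga(\xi,s)=\Big(\ga\cdot\xi,\ \ip{\ga x}{\ga\cdot\xi}+\frac{s-\ip x\xi}{\la(\ga,\xi)}\Big).
\end{equation}
Let $h$ be loxodromic, with $\ell(h)h^\pm=\mu_h^{\pm1}h^\pm$ and $\mu_h>1$. It preserves a unique hyperplane $H^+(h)=(h^+,s_h)$ of direction $h^+$, its {\em attracting hyperplane}. We put $H^-(h)=H^+(h^{-1})$. The intersection $H^+(h)\cap H^-(h)$ is a Euclidean space on which $h$ acts isometrically. Hence there is a vector $\tau(h)\in\{h^+,h^-\}^\perp$ with $h^jx=x+j\tau(h)+O(1)$ for each $x$ in this intersection. Using such an $x$ in \eqref{eq:action}, we get, as $j\to+\infty$,
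\begin{equation}\label{eq:lox}
h^j(\xi,s)=\Big(h^++o(1),\ s_h+\frac{s}{\la(h^j,\xi)}+o(1)\Big),\qquad
\la(h^j,\xi)\,\mu_h^{-j}\to\frac{\ip\xi{h^-}}{\ip{h^+}{h^-}},
\end{equation}
uniformly in $s\in\R$ and locally uniformly in $\xi\ne h^-$. We call a sequence $j\to+\infty$ {\em adapted} to $h$ if the restrictions of $\ell(h)^j$ to $\{h^+,h^-\}^\perp$ tend to the identity along it. Such sequences exist because $O(n-2)$ is compact.

\topic{Null lines and transports.} A null line $L$ of direction $\xi$ lies in a unique null hyperplane. All points of $L$ have the same $N_\xi$-component, which we denote $z(L)$. The null lines in a null hyperplane $H$ form a Euclidean space $N_H$, which $z$ identifies with $N_\xi$. Each $\ga$ induces an isometry $N_H\to N_{\ga H}$ with linear part $R(\ga,\xi)$.

Suppose that $H,H'\in\J$ have distinct directions $\xi,\xi'$. Then both $N_H$ and $N_{H'}$ are identified with $H\cap H'$. We obtain an isometry $\pi_{HH'}:N_{H'}\to N_H$, which sends a null line to the null line meeting it. Its linear part $\pi_{\xi\xi'}:N_{\xi'}\to N_\xi$ is the identification through $\{\xi,\xi'\}^\perp$. We call these maps {\em transports}. They are equivariant and depend continuously on the data. Equivariance gives
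$$
R(h^j,\eta)=\pi_{h^j\cdot\eta,\,h^-}\,R(h^j,h^-)\,\pi_{h^-\eta}
$$
for loxodromic $h$ and $\eta\ne h^-$. Hence, along an adapted sequence,
\begin{equation}\label{eq:hol}
R(h^j,\eta)\to\pi_{h^+h^-}\,\pi_{h^-\eta}.
\end{equation}

\topic{Circles and the Margulis invariant.} Let $W\subset V$ be an oriented Lorentzian $3$-space. For distinct $\zeta',\zeta$ on the circle $\Sph\cap W$, let $\nu(\zeta',\zeta)\in W$ be the unit vector orthogonal to both for which $(\zeta',\zeta,\nu(\zeta',\zeta))$ is a positive basis. By connectedness, its class $\nu_\zeta\in N_\zeta$ does not depend on $\zeta'$. Thus $N_\zeta\cong\R\nu_\zeta\oplus W^\perp$. Since $\nu(\zeta,\zeta')=-\nu(\zeta',\zeta)$,
\begin{equation}\label{eq:flip}
\pi_{\zeta'\zeta}(a\nu_\zeta+w)=-a\nu_{\zeta'}+w\qquad(a\in\R,\ w\in W^\perp).
\end{equation}
Any three distinct points of $\Sph$ span such a space $W$. Consequently, if $H,H',H''$ have distinct directions, the isometry
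$$
r(H,H',H'')=\pi_{HH''}\,\pi_{H''H'}\,\pi_{H'H}
$$
of $N_H$ is a reflection. Its mirror consists of the null lines in $H$ which meet $H\cap H'\cap H''$.

If $h$ is loxodromic and $\ell(h)$ preserves $W$ and its orientation, the {\em Margulis invariant} of $h$ is
$$
\alpha(h)=\ip{hx-x}{\nu(h^-,h^+)}=\ip{\tau(h)}{\nu(h^-,h^+)}.
$$
It does not depend on $x\in V$, and $\alpha(h^{-1})=\alpha(h)$. The invariants in the introduction are taken with $W=V_1$.

\section{Limit hyperplanes and regular domains}\label{sec:limit}

In this section and the next, $\Ga=\Ga^\circ$ is a group with non-elementary linear part. It is assumed to be discrete only where we say so. We take $e_0\in V_1$.

The set $\hLa\subset\J$ is the closure of $\{H^+(h): h\in\Ga\text{ loxodromic}\}$. It is invariant, and its directions form a dense subset of $\La$. The set $\Th(\hLa)$ is closed in $V$, because the null hyperplanes meeting a compact set form a compact subset of $\J$. We say that $\hLa$ is bounded above or below if the coordinate $s$ is. The following lemma is due to Barbot \cite[\S4]{Barbot}.

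\begin{lem}\label{lem:regular}
The group $\Ga$ preserves a regular domain if and only if $\hLa$ is bounded above or below. In this case $\Th(\hLa)\ne V$.
\end{lem}
\begin{proof}
If $\hLa$ is bounded below, then for large $t$ a neighborhood of $te_0$ lies in the future of every $H\in\hLa$. So these futures define an invariant regular domain, disjoint from $\Th(\hLa)$. Conversely, suppose that $D$ is an invariant regular domain defined by futures. The hyperplanes whose future contains $D$ form a closed invariant subset of $\J$, which is bounded below and has at least two directions. By \eqref{eq:lox} it contains every $H^+(h)$, hence $\hLa$. The argument for pasts is the same.
\end{proof}

\begin{prop}\label{prop:proper}
If $\Ga$ is discrete, then it acts properly discontinuously on $V\setminus\Th(\hLa)$.
\end{prop}
\begin{proof}
Suppose that $x_k\to x$ and $\ga_kx_k\to y$ with distinct $\ga_k$. Discreteness forces $\|\ga_k\|\to\infty$, so we may assume that $\ga_k\to(\xi^-,\xi^+)$. Choose $(\xi,s)\in\hLa$ with $\xi\ne\xi^-$. Formula \eqref{eq:action}, applied with the point $x_k$, shows that $\ga_k(\xi,s)\to(\xi^+,\ip y{\xi^+})$. Hence $y\in\Th(\hLa)$.
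\end{proof}

The proof of the next proposition is a form of the non-arithmeticity argument for length spectra, cf.\ \cite{Dalbo}.

\begin{prop}\label{prop:full}
If $\hLa$ is bounded neither above nor below, then $\hLa=\La\times\R$.
\end{prop}
\begin{proof}
For loxodromic $h$ put $F_h=\{r>0:(h^+,s_h+r)\in\hLa\}$. This set is closed in $(0,\infty)$, and $\mu_hF_h=F_h$. We will show that $F_h=(0,\infty)$. The same argument applies to negative $r$, and the proposition follows by taking the closure.

Take $(\xi_k,s_k)\in\hLa$ with $s_k\to+\infty$ and $\xi_k\to\xi$. After applying an element of $\Ga$, we may assume that $\xi\ne h^-$. Choose $j_k$ so that $s_k\mu_h^{-j_k}\in[1,\mu_h]$. By \eqref{eq:lox}, the hyperplanes $h^{j_k}(\xi_k,s_k)$ subconverge to some $(h^+,s_h+r)$ with $r>0$. Thus $F_h\ne\emptyset$.

Let $g$ be loxodromic with $g^+\ne h^-$, and let $r\in F_g$. Choose $i,j\to\infty$ with $\mu_g^i\mu_h^{-j}\to1$, and apply $h^j$ to $(g^+,s_g+\mu_g^ir)\in\hLa$. In the limit we get
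$r\,\ip{h^+}{h^-}/\ip{g^+}{h^-}\in F_h$. If also $g^-\ne h^+$, we can exchange the roles of $g$ and $h$. Combining the two inclusions gives $\kappa(g^+,g^-)F_h\subset F_h$, where
$$
\kappa(\eta,\eta')=\frac{\ip{h^+}{h^-}\ip\eta{\eta'}}{\ip\eta{h^-}\ip{h^+}{\eta'}}.
$$
By density of the pairs $(g^+,g^-)$, we have $\kappa(\eta,\eta')F_h\subset F_h$ for all distinct $\eta,\eta'\in\La\setminus\{h^\pm\}$. In stereographic coordinates with $h^+=0$ and $h^-=\infty$, we have $\kappa(\eta,\eta')=|\eta-\eta'|^2/|\eta'|^2$. Fix $\eta'$ and take $\eta=h^j\cdot\eta'$ along an adapted sequence. Then $\eta=\mu_h^{-j}(\eta'+o(1))$, so $\kappa(\eta,\eta')$ tends to $1$ from below. Hence $(0,r]\subset F_h$ for each $r\in F_h$. Since $\mu_hF_h=F_h$, we conclude that $F_h=(0,\infty)$.
\end{proof}

We now decide which alternative holds for geometrically finite groups. The obstruction is the one which appears for $n=3$ in \cite{Barbot, CD, NS}.

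\begin{prop}\label{prop:gf}
Suppose that $\ell$ is faithful with geometrically finite image. If every parabolic element of $\Ga$ preserves a null hyperplane, then $\hLa$ is compact. Otherwise $\Ga$ preserves no regular domain. Parabolic elements in cusps of rank $\ge2$ always preserve null hyperplanes.
\end{prop}
\begin{proof}
Let $P<\Ga$ be the stabilizer of a parabolic point $\xi$. The group $\ell(P)$ fixes the vector $\xi$, so $\beta(\ga)=\ip{c(\ga)}\xi$ is a homomorphism $P\to\R$. A parabolic $\ga\in P$ preserves a null hyperplane if and only if $\beta(\ga)=0$. The other elements of $P$ have finite order.

By Bieberbach's theorem, a finite index subgroup $P'\cong\Z^r$ of $P$ acts cocompactly, by translations $v_\ga$, on an $r$-dimensional affine subspace of $\Sph\setminus\{\xi\}\cong\R^{n-2}$. Here $r$ is the rank of the cusp. This subspace and $\xi$ span a Lorentzian space $V'$. With a suitable normalization, $(\ell(\ga)-1)w\equiv-\ip w\xi v_\ga$ modulo $\xi$ for $w\in V'$ and $\ga\in P'$. For $\ga,\delta\in P'$ we have $(\ell(\ga)-1)c(\delta)=(\ell(\delta)-1)c(\ga)$. Projecting to $V'$ gives $\beta(\delta)v_\ga=\beta(\ga)v_\delta$. Hence $\beta=0$ if $r\ge2$.

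Suppose that $\beta(\ga)\ne0$ for some $\ga\in P$. We may take $\ga\in P'$. For $x\in V$, the vector $w=\ga x-x$ satisfies $\ip w\xi=\beta(\ga)$. Therefore $\ip{\ell(\ga)^iw}w=-\frac12\beta(\ga)^2|v_\ga|^2i^2+O(|i|+1)$, and
$$
\ip{\ga^jx-x}{\ga^jx-x}=\sum_{0\le i,i'<j}\ip{\ell(\ga)^{i-i'}w}{w}<0
$$
for large $j$. No two boundary points of a regular domain differ by a timelike vector, so $\ga$ preserves no regular domain.

Suppose now that $\beta=0$ for every cusp. We claim that
\begin{equation}\label{eq:growth}
|c(\ga)|=O(\|\ga\|)\quad\hbox{on }\Ga.
\end{equation}
If $\ga\in P$ has word length $j\ge1$ in $P$, then $\|\ga\|\asymp j^2$, while the restriction of $\ell(\ga)$ to $\xi^\perp$ has norm $O(j)$. Since $c(P)\subset\xi^\perp$, the cocycle identity gives $|c(\ga)|=O(j^2)$. So \eqref{eq:growth} holds on $P$.

Let $C\subset\HH^{n-1}$ be the convex hull of $\La$. By \cite{Bowditch}, there is an invariant family of disjoint open horoballs, centered at the parabolic points and forming finitely many orbits, such that $\Ga$ acts cocompactly on their complement $C_0$ in $C$. The stabilizer of each horoball $B$ acts cocompactly on $C\cap\partial B$. Fix $p_0\in C_0$ and let $\ga\in\Ga$. We subdivide the segment from $p_0$ to $p_N=\ell(\ga)p_0$ by points $p_i\in C_0$, as follows. Starting at $p_i$, advance by distance $1$, or to the endpoint if it is closer; if this leads into a horoball, continue to the point of exit. Choose $\ga_i\in\Ga$ with $\ell(\ga_i)p_0$ uniformly close to $p_i$, and with $\ga_0=1$, $\ga_N=\ga$. Each $\ga_i^{-1}\ga_{i+1}$ lies either in a fixed finite set $F$, or in $FPF$ for one of finitely many cusp groups $P$. Hence $|c(\ga_i^{-1}\ga_{i+1})|=O(e^{d(p_i,p_{i+1})})$. All steps but the last have length $\ge1$, so
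$$
|c(\ga)|\le\sum_i\|\ga_i\|\,|c(\ga_i^{-1}\ga_{i+1})|=O\Big(\sum_ie^{d(p_0,p_{i+1})}\Big)=O(\|\ga\|).
$$
This proves \eqref{eq:growth}.

Finally, let $h$ be loxodromic and let $\xi$ be the antipode of $h^-$. Then $\la(h^j,\xi)\ge\|h^j\|/2$ for large $j$. By \eqref{eq:lox}, and by \eqref{eq:action} with $x=c(h^{-j})$,
$$
s_h=-\lim_{j\to\infty}\ip{c(h^{-j})}\xi/\la(h^j,\xi).
$$
By \eqref{eq:growth}, this is bounded independently of $h$.
\end{proof}

\section{Recurrence of null lines}\label{sec:recurrence}

For null lines $L^-,L^+$ of directions $\xi^-,\xi^+$, we write $L^-\rel L^+$ if there are $\ga_k\in\Ga$ and $x_k\in V$ such that
$$
\ga_k\to(\xi^-,\xi^+),\qquad x_k\to x\in L^-,\qquad\ga_kx_k\to y\in L^+.
$$
This relation is closed. If it holds, then $x\in L^-$ and $y\in L^+$ can be prescribed arbitrarily. Indeed, by \eqref{eq:cartan} it suffices to add to $x_k$ suitable bounded multiples of $\eta^-(\ga_k)$ and of $\|\ga_k\|^{-1}\bar\eta^-(\ga_k)$. The goal of this section is:

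\begin{thm}\label{thm:recurrence}
If $\Ga$ is not of Margulis type, then $L\rel L$ for every null line $L$ contained in a hyperplane of $\hLa$.
\end{thm}

We begin with the reflections $r(H,H',H'')$. Let $\operatorname{rk}\hLa$ be the dimension of the span of the affine functions $\ip{\,\cdot\,}\xi-s$, where $(\xi,s)\in\hLa$. Then $\operatorname{rk}\hLa\ge\dim V_1\ge3$. If $\operatorname{rk}\hLa=3$, then $\dim V_1=3$ and the hyperplanes in $\hLa$ intersect in an invariant affine subspace $x+V_1^\perp$. In that case all Margulis invariants vanish. Thus $\operatorname{rk}\hLa\ge4$ unless $\Ga$ is of Margulis type.

\begin{lem}\label{lem:pencil}
Suppose that $\operatorname{rk}\hLa\ge4$. Let $H\in\hLa$ and $L\in N_H$. Then there are isometries $\sigma_j$ of $N_H$, each a product of an odd number of reflections $r(H,H',H'')$ with $H',H''\in\hLa$, such that $\sigma_jL\to L$.
\end{lem}
\begin{proof}
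We identify hyperplanes with their affine functions. By \eqref{eq:lox}, each attracting hyperplane is the limit of a sequence in $\hLa$ with pairwise distinct directions. Take such a sequence $H_j\to H_\infty$, with $H_\infty$ not parallel to $H$. For the same reason, the elements of $\hLa$ parallel to neither $H$ nor $H_\infty$ are dense in $\hLa$. So two of them, $K$ and $K'$, are such that $H,H_\infty,K,K'$ are linearly independent.

Three hyperplanes with distinct directions are independent, so $H_j\notin\operatorname{span}(H,H_\infty)$ for large $j$. After passing to a subsequence and possibly exchanging $K$ and $K'$, we therefore have $H_j\notin\operatorname{span}(H,H_\infty,K)$. The reflections $r_j=r(H,K,H_j)$ then converge to $r=r(H,K,H_\infty)$ and are different from it.

Thus $r_jr$ tends to the identity, and is either a nontrivial rotation about a subspace of codimension two or a nontrivial translation. The points $L$ and $rL$ lie on the same orbit, a circle or a line, of the corresponding one-parameter group. (If $L$ lies on the axis of rotation, then $rL=L$.) The isometry $r_jr$ moves along this orbit in steps of length $d(L,r_jrL)\to0$. So we can take $\sigma_j=(r_jr)^{i_j}r$ for suitable $i_j\in\Z$.
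\end{proof}

\topic{Drifts.} Call a sequence $(\ga_k)$ in $\Ga$ {\em tame} if
$$
\ga_k\to(\eta',\eta)\ \hbox{ for some }\eta',\eta\in\La,\qquad |c(\ga_k)|+|c(\ga_k^{-1})|=O(\|\ga_k\|).
$$
Tameness is preserved by inversion and by multiplication on either side by a fixed element. The positive powers of a loxodromic element form a tame sequence. Let $m(\ga)$ denote the $N_{\eta^+(\ga)}$-component of $c(\ga)$.

\begin{lem}\label{lem:tame}
Let $\ga_k\to(\eta',\eta)$ be tame, and let $C\subset\J$ be a compact set whose directions avoid $\eta'$. Then the sets $\ga_kC$ are uniformly bounded and their directions tend to $\eta$. If $L_k$ is a null line in a hyperplane of $C$ and $z(L_k)$ is bounded, then
$$
z(\ga_kL_k)=m(\ga_k)+O(1).
$$
\end{lem}
\begin{proof}
We drop the index $k$ and write $c(\ga)=a\eta^++m+a'\bar\eta^+$. By \eqref{eq:cartan},
$$
-c(\ga^{-1})=a\|\ga\|^{-1}\bar\eta^-+\ell(\ga)^{-1}m+a'\|\ga\|\eta^-.
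$$
So tameness gives $|a|+|m|=O(\|\ga\|)$ and $a'=O(1)$. Let $L$ be a null line in a hyperplane of $C$, with $z(L)$ bounded. Its direction $\xi$ stays away from $\eta^-$. Hence $L$ contains a bounded point $x$ whose $\bar\eta^-$-coordinate is $-a/\|\ga\|$. By \eqref{eq:cartan}, $\ga x=m+O(1)$. Since $\ga\cdot\xi=\eta^++O(\|\ga\|^{-1})$, we have $\ip m{\ga\cdot\xi}=O(1)$. Therefore the $s$-coordinate $\ip{\ga x}{\ga\cdot\xi}$ of the image hyperplane is bounded. As $m\perp e_0$, it also follows that the $N_{\ga\cdot\xi}$-component of $\ga x$ is $m+O(1)$.
\end{proof}

A pair $(\eta,v)$, where $v\in N_\eta$ is a unit vector, is a {\em drift} if it is {\em realized} by a tame sequence $\ga_k\to(\eta',\eta)$, in the sense that
$$
|m(\ga_k)|\to\infty,\qquad m(\ga_k)/|m(\ga_k)|\to v.
$$
Let $\D$ be the closure of the set of drifts. Applying Lemma \ref{lem:tame} to a fixed null line, we obtain two facts. First, if $(\ga_k)$ realizes $(\eta,v)$ and $f,f'\in\Ga$, then $(f\ga_kf')$ realizes $(f\cdot\eta,R(f,\eta)v)$. Second, if $h$ is loxodromic and $\tau(h)\ne0$, then $(h^j)$ realizes $(h^+,v)$, where $v$ is the normalized class of $\tau(h)$ in $N_{h^+}$.

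The first fact, \eqref{eq:hol} and the density of the pairs $(h^+,h^-)$ show that
\begin{equation}\label{eq:even}
(\eta,v)\in\D\ \Longrightarrow\ (\eta',\pi_{\eta'\zeta}\pi_{\zeta\eta}v)\in\D\qquad\hbox{for all }\zeta,\eta'\in\La\hbox{ with }\zeta\ne\eta,\eta'.
\end{equation}
So $\D$ is invariant under compositions of an even number of transports between points of $\La$. This kind of holonomy invariance is familiar from isometric extensions of boundary actions, cf.\ \cite{GR}.

\begin{lem}\label{lem:reverse}
Suppose that $\Ga$ is not of Margulis type. If $(\xi,\theta)\in\D$ and $\eta\in\La\setminus\{\xi\}$, then there is $(\eta,v)\in\D$ with $\ip{\pi_{\xi\eta}v}\theta>0$.
\end{lem}
\begin{proof}
Suppose first that $\dim V_1\ge4$. We apply Lemma \ref{lem:pencil} to the linear group $\ell(\Ga)$, whose set of limit hyperplanes is $\La\times\{0\}$. We get a composition $\sigma:N_\xi\to N_\xi$ of an odd number of transports with $\ip{\sigma\theta}\theta>0$. By \eqref{eq:even}, the vector $v=\pi_{\eta\xi}\sigma\theta$ is as required.

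Suppose that $\dim V_1=3$ and that $\alpha$ takes both signs. Use the vectors $\nu_\zeta$ to identify every $N_\zeta$, $\zeta\in\La$, with $\R\oplus V_1^\perp$. By \eqref{eq:flip} and \eqref{eq:even}, $\D=\La\times D$ for a subset $D\subset\R\oplus V_1^\perp$. For $\theta=(a,w)$ and $v=(a',w')$ we have
$$
\ip{\pi_{\xi\eta}v}\theta=-aa'+\ip w{w'}.
$$
If $a=0$, take $v=\theta$. Otherwise choose $h$ with $a\,\alpha(h)<0$, and let $w''$ be the $V_1^\perp$-component of $\tau(h)$. The powers of $h$ and of $h^{-1}$ show that $D$ contains positive multiples of both $(\alpha(h),w'')$ and $(\alpha(h),-w'')$. One of these two vectors is as required.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:return}
Suppose that $\Ga$ is not of Margulis type. Let $L^-,L^+$ be intersecting null lines with distinct directions, each contained in a hyperplane of $\hLa$. Then $L^-\rel L^+$.
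\end{prop}
\begin{proof}
Since $\rel$ is closed, we may assume that $L^+\subset H_g:=H^+(g)$ and $L^-\subset H_h:=H^+(h)$ for loxodromic elements $g,h$ with $g^+\ne h^+$. Let $x$ be the common point of the two lines. Choose small compact neighborhoods $B_g=W_g\times I_g$ of $H_g$ and $B_h=W_h\times I_h$ of $H_h$ in $\Sph\times\R$, with $W_g\cap W_h=\emptyset$. Consider the semigroup
$$
\Sigma=\{u\in\Ga:\ uB_g\subset B_g,\quad u^{-1}B_h\subset B_h,\quad \la(u,\cdot)\ge2\hbox{ on }W_g\}.
$$

\smallskip
{\em Step 1: $\Sigma$ and tame sequences.} Let $u\in\Sigma$. Formula \eqref{eq:action}, with the point $c(u^{-1})$, shows that $\ip{c(u^{-1})}\xi=O(\|u\|)$ for $\xi\in W_g$. Since $W_g$ spans $V$, we get $|c(u^{-1})|=O(\|u\|)$. Likewise $|c(u)|=O(\|u\|)$. So every sequence in $\Sigma$ with $\|u_k\|\to\infty$ has a tame subsequence. Its limit $(\xi^-,\xi^+)$ lies in $W_h\times W_g$, since $u_k$ maps $W_g$ into itself and $u_k^{-1}$ maps $W_h$ into itself.

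Conversely, let $\ga_k\to(\eta',\eta)$ be tame, with $\eta'\ne g^-$ and $\eta\ne h^-$. We claim that for each large $j$,
\begin{equation}\label{eq:insigma}
(h^j\ga_kg^{-j})^{-1}\in\Sigma\quad\hbox{for all large }k.
\end{equation}
By \eqref{eq:lox}, the sets $g^{-j}B_h$ converge to $H^-(g)$. By Lemma \ref{lem:tame}, for large $k$ the elements $\ga_k$ map a fixed neighborhood of $H^-(g)$ into a fixed compact set whose directions avoid $h^-$. For large $j$, the element $h^j$ maps this compact set into $B_h$. Thus $h^j\ga_kg^{-j}B_h\subset B_h$. In the same way, $g^j\ga_k^{-1}h^{-j}B_g\subset B_g$. For fixed $j$, the factor $\la(g^j\ga_k^{-1}h^{-j},\cdot)$ tends to infinity uniformly on $W_g$. This proves \eqref{eq:insigma}. Taking for $\ga_k$ the powers of a suitable loxodromic element, we see that $\Sigma\ne\emptyset$.

\smallskip
{\em Step 2: there is a constant $C$ such that for every $L\in\Sigma L^+$ some $u\in\Sigma$ satisfies $|z(uL)|\le C$.} Suppose not. Then for each $k$ there is $L\in\Sigma L^+$ such that the infimum of $|z|$ on $\Sigma L$ is at least $k$. Choose $L_k\in\Sigma L$ which attains this infimum up to $1$. Then
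\begin{equation}\label{eq:min}
|z(L_k)|\to\infty,\qquad|z(uL_k)|\ge|z(L_k)|-1\quad\hbox{for all }u\in\Sigma.
\end{equation}
After passing to a subsequence, the null hyperplanes containing $L_k$ converge to some $H\in B_g$, of direction $\xi$, and $z(L_k)/|z(L_k)|\to\theta\in N_\xi$. Write $L_k=w_kL^+$ with $w_k\in\Sigma$. The $w_k$ are unbounded and $|c(w_k)|=O(\|w_k\|)$, so $\|w_k\|\to\infty$. By Step 1 and Lemma \ref{lem:tame}, the pair $(\xi,\theta)$ is a drift.

For $u\in\Sigma$, let $L^u\in N_H$ be the line with $z(uL^u)=0$. Define $L^u_k$ in the same way in the hyperplane containing $L_k$. Then $L_k^u\to L^u$. Since $u$ acts isometrically on the spaces of null lines, $|z(uL_k)|=|z(L_k)-z(L^u_k)|$. Passing to the limit in \eqref{eq:min}, we get
\begin{equation}\label{eq:blocked}
\ip{z(L^u)}\theta\le1\quad\hbox{for all }u\in\Sigma.
\end{equation}

Let $(\eta,v)$ be any drift with $\eta\ne h^-$, realized by $\ga_k\to(\eta',\eta)$. After multiplying the $\ga_k$ on the right by a fixed element, we may assume that $\eta'\ne g^-$. Fix a large $j$, and put $\delta_k=h^j\ga_kg^{-j}$ and $u_k=\delta_k^{-1}$. By \eqref{eq:insigma}, $u_k\in\Sigma$ for large $k$. The sequence $(\delta_k)$ realizes the drift $(h^j\cdot\eta,R(h^j,\eta)v)$, and its repelling point lies in $W_g$.

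The lines $u_kL^{u_k}$ lie in hyperplanes of $B_g$ and have $z=0$. So their transports $M_k$ to $H_h$ form a bounded sequence. Lemma \ref{lem:tame} gives $z(\delta_kM_k)=m(\delta_k)+O(1)$. By equivariance, $L^{u_k}$ is the transport of $\delta_kM_k$ from $\delta_kH_h\in B_h$ to $H$. Hence
$$
z(L^{u_k})/|m(\delta_k)|\to\pi_{\xi,\,h^j\cdot\eta}\,R(h^j,\eta)v\qquad(k\to\infty).
$$
By \eqref{eq:blocked}, this vector has nonpositive product with $\theta$. Letting $j\to\infty$ along an adapted sequence and using \eqref{eq:hol}, we obtain
$$
\ip{\pi_{\xi h^+}\pi_{h^+h^-}\pi_{h^-\eta}v}\theta\le0.
$$
By continuity, this holds for all $(\eta,v)\in\D$ with $\eta\ne h^-$. For $\eta=h^+$ it says that $\ip{\pi_{\xi h^+}v}\theta\le0$ whenever $(h^+,v)\in\D$. This contradicts Lemma \ref{lem:reverse}.

\smallskip
{\em Step 3: returning to $x$.} By Step 2, there are $w_1,w_2,\ldots\in\Sigma$ such that $w_{i+1}w_i^{-1}\in\Sigma$ and $|z(w_iL^+)|\le C$. The isometries $w_i:N_{H_g}\to N_{w_iH_g}$ are therefore bounded. Along a subsequence they converge to an isometry $N_{H_g}\to N_{H'}$ with $H'\in B_g$. Let $L'\in N_{H'}$ be the line closest to $x$, and let $L\in N_{H_g}$ be its preimage, so that $w_iL\to L'$ along the subsequence.

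Take $j\gg i\gg1$ in this subsequence and put $u=w_jw_i^{-1}$. Then $u\in\Sigma$ and $\|u\|\ge2^{j-i}$. Moreover,
$$
u\,(w_iL\cap u^{-1}H_h)=w_jL\cap H_h.
$$
The lines $w_iL$ and $w_jL$ are close to $L'$, and the hyperplanes $H_h$ and $u^{-1}H_h$ belong to $B_h$. So both intersection points tend to $x$ as $B_g$ and $B_h$ shrink to $H_g$ and $H_h$. By Step 1, if $j-i$ is large, then $\eta^-(u)$ is close to $W_h$ and $\eta^+(u)$ is close to $W_g$. Hence $L^-\rel L^+$.
\end{proof}

\begin{lem}\label{lem:compose}
If $L_1\rel L_2$ and $L_3\rel L_4$, and if $L_2,L_3$ intersect and have distinct directions, then $L_1\rel L_4$.
\end{lem}
\begin{proof}
Let $\xi_i$ be the direction of $L_i$, and let $y$ be the common point of $L_2$ and $L_3$. Take $\ga_k\to(\xi_1,\xi_2)$ and $\delta_k\to(\xi_3,\xi_4)$, together with points satisfying
$$
x_k\to x\in L_1,\qquad \ga_kx_k\to y,\qquad y_k\to y,\qquad \delta_ky_k\to y'\in L_4.
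$$
Since $\xi_2\ne\xi_3$, we have $\delta_k\ga_k\to(\xi_1,\xi_4)$ and $\ip{\xi_2}{\xi_3}\ne0$. By adding to $x_k$ a multiple $o(\|\ga_k\|^{-1})$ of $\bar\eta^-(\ga_k)$, we can therefore arrange that $\ga_kx_k-y_k\in\eta^-(\delta_k)^\perp$. By \eqref{eq:cartan}, $\ell(\delta_k)$ does not expand vectors in this subspace. Hence $\delta_k\ga_kx_k\to y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recurrence}]
Let $L_1,\dots,L_{2q}$ be null lines in hyperplanes of $\hLa$ such that consecutive lines intersect and have distinct directions. Proposition \ref{prop:return} and Lemma \ref{lem:compose} give $L_1\rel L_{2q}$. In other words, $L\rel\sigma L$ whenever $\sigma$ is a composition of an odd number of transports between hyperplanes of $\hLa$. This applies to the isometries $\sigma_j$ of Lemma \ref{lem:pencil}. Since $\sigma_jL\to L$ and the relation is closed, $L\rel L$.
\end{proof}

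\section{Virtually solvable groups}\label{sec:solvable}

This section does not use the Lorentzian structure. Let $\Ga<\Aff(\R^n)<GL_{n+1}(\R)$ be discrete and virtually solvable. We use a variant of the syndetic hull of Fried and Goldman \cite{FG}.

Let $A$ be the identity component, as a Lie group, of the Zariski closure of $\Ga$, and put $\Ga'=\Ga\cap A$. Then $A=B\rtimes T$, where $T$ is a compact torus and $B$ consists of the elements with positive real eigenvalues. The commutator subgroup $A'<B$ is unipotent, and $A/A'T\cong B/A'$ is a real vector space. We define the {\em triangular hull} $S<B$ of $\Ga$ as the preimage of the linear span of the image of $\Ga'$ in this vector space. It is a closed connected normal subgroup of $A$.

The group $G=ST$ contains $\Ga'$ as a cocompact lattice. Indeed, the image of $\Ga'$ is cocompact in its span, and $[\Ga',\Ga']$ is Zariski dense in the unipotent group $A'$, hence cocompact in it by \cite[Theorem 2.1]{Raghunathan}.

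\begin{prop}\label{prop:solvable}
The group $\Ga$ acts properly discontinuously on a nonempty open subset of $\R^n$ if and only if $S$ has an orbit of dimension $\dim S$ in $\R^n$.
\end{prop}
\begin{proof}
Suppose that all orbits have smaller dimension. Then each $x\in\R^n$ is fixed by some $s\in S\setminus\{1\}$, and $s^k\to\infty$ because $s$ has positive eigenvalues. We apply Poincar\'e recurrence to right multiplication by $s$ on $\Ga'\backslash G$. For almost every $g\in G$ it gives $k_i\to\infty$ and $\ga_i\in\Ga'$ with $\ga_igs^{k_i}\to g$. Then $\ga_i\to\infty$ and $\ga_igx\to gx$, so $gx\notin\Om(\Ga)$. Letting $g\to1$, we get $x\notin\Om(\Ga)$.

Suppose that some orbit has dimension $\dim S$. Then $S$ acts locally freely on a nonempty open set, so the set $Y=\{(x,sx):x\in\R^n,\ s\in S\}$ has dimension $n+\dim S$. The group $S$ is definable in the real exponential field, which is o-minimal \cite{Wilkie}. Hence the set
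$$
X=\big\{\big(x,\ sx,\ (|s|+|s^{-1}|)^{-1}\big):x\in\R^n,\ s\in S\big\}
$$
is definable, where $|s|$ is the matrix norm. Its dimension is at most $n+\dim S$. The frontier $\overline X\setminus X$ of a nonempty definable set has smaller dimension than the set \cite[Chapter 4, Theorem 1.8]{vdD}. Since $x\sim y$ for $S$ means that $(x,y,0)\in\overline X$, the relation $\sim$ has dimension less than $n+\dim S$. If $\Om(S)$ were empty, this relation would contain the diagonal and hence, by invariance, all of $Y$. So $\Om(S)\ne\emptyset$. By Lemma \ref{lem:index}, $\Om(G)\ne\emptyset$. Thus $\Om(\Ga')\ne\emptyset$, and by the same lemma $\Om(\Ga)\ne\emptyset$.
\end{proof}

If $\Ga$ is finite or virtually cyclic, then $\dim S\le1$ and the condition holds. This accounts for the elementary convex-cocompact groups.

\section{Proof of the main theorem}\label{sec:main}

Let $\Ga<\R^n\rtimes O(n-1,1)$ be discrete and not virtually solvable. Then $\ell(\Ga)$ is non-elementary. Otherwise $\Ga$ would virtually be a discrete subgroup of an amenable Lie group, hence virtually solvable by the Tits alternative. So Sections \ref{sec:limit} and \ref{sec:recurrence} apply to $\Ga^\circ$. It remains to treat groups of Margulis type.

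\begin{prop}\label{prop:margulis}
Suppose that $\Ga=\Ga^\circ$ is discrete and of Margulis type. Choose $e_0$ in the interior of the convex hull of $\La$ in the hyperbolic plane $\HH^{n-1}\cap V_1$. Then $te_0\in\Om(\Ga)$ for all sufficiently large $t$.
\end{prop}
\begin{proof}
Orient $V_1$ so that $\alpha\ge0$. For $f\in\Ga$ and $\xi^\pm\in\La$ with $f\cdot\xi^+\ne\xi^-$, put
\begin{align*}
\Phi_f(\xi^-,\xi^+)&=\ip{\ell(f)e_0-e_0}{\nu(\xi^-,f\cdot\xi^+)}\\
&=\ip{e_0}{\nu(f^{-1}\cdot\xi^-,\xi^+)}+\ip{e_0}{\nu(f\cdot\xi^+,\xi^-)}.
\end{align*}
We claim that for each pair $(\xi^-,\xi^+)\in\La\times\La$ there is an $f$ with $\Phi_f(\xi^-,\xi^+)<0$. The sign of $\ip{e_0}{\nu(\zeta,\xi)}$ records on which side of the geodesic through $e_0$ and $\xi$ the point $\zeta$ lies. By the choice of $e_0$, there are limit points on both sides of every such geodesic. Hence there is a loxodromic $g\in\Ga$, with $g^-\ne\xi^+$ and $g^+\ne\xi^-$, such that
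$$
\ip{e_0}{\nu(g^-,\xi^+)}<0,\qquad\ip{e_0}{\nu(g^+,\xi^-)}<0.
$$
A high power $f$ of $g$ satisfies the claim.

By compactness of $\La\times\La$, there is therefore a $t_0$ with the following property. For every pair $(\xi^-,\xi^+)$ there is $f\in\Ga$, with $f\cdot\xi^+\ne\xi^-$, such that for all $x=te_0$ with $t>t_0$,
\begin{equation}\label{eq:negative}
\ip{fx-x}{\nu(\xi^-,f\cdot\xi^+)}=t\,\Phi_f(\xi^-,\xi^+)+\ip{c(f)}{\nu(\xi^-,f\cdot\xi^+)}<0.
\end{equation}
Suppose that such a point $x$ is not wandering. Then there are distinct $\ga_k$ and points $x_k\to x$ with $\ga_kx_k\to x$. By discreteness we may assume that $\ga_k\to(\xi^-,\xi^+)$. Take $f$ as in \eqref{eq:negative}. For large $k$ the element $f\ga_k$ is loxodromic, and its fixed points tend to $\xi^-$ and $f\cdot\xi^+$. Computing its Margulis invariant at the point $x_k$, we get
$$
\alpha(f\ga_k)\to\ip{fx-x}{\nu(\xi^-,f\cdot\xi^+)}<0,
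$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largest}]
The set $\hLa$ is $\Ga$-invariant because $\Ga^\circ$ is normal in $\Ga$. By Proposition \ref{prop:proper}, $\Ga^\circ$ acts properly discontinuously on $V\setminus\Th(\hLa)$. So does $\Ga$, since the index is finite. Every $x\in\Th(\hLa)$ lies on a null line contained in a hyperplane of $\hLa$. By Theorem \ref{thm:recurrence}, $x\sim x$. Hence $\Om(\Ga)=V\setminus\Th(\hLa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:index}, we may assume that $\Ga=\Ga^\circ$. If (a) holds, then $\Om(\Ga)\ne\emptyset$ by Lemma \ref{lem:regular} and Proposition \ref{prop:proper}. If (b) holds, then $\Om(\Ga)\ne\emptyset$ by Proposition \ref{prop:margulis}.

Suppose that both conditions fail. By Lemma \ref{lem:regular} and Proposition \ref{prop:full}, $\hLa=\La\times\R$. Theorem \ref{thm:recurrence} now gives $x\sim x+t\xi$ for all $x\in V$, $\xi\in\La$ and $t\in\R$. In particular $\Om(\Ga)=\emptyset$. Moreover, if $U$ is an invariant open set, then $U+\R\xi\subset\overline U$ for every $\xi\in\La$. Hence $\overline U+V_1=\overline U$. If the linear part is irreducible, then $V_1=V$, so every nonempty invariant open set is dense. By Baire's theorem there is a dense orbit.
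\end{proof}

Corollary \ref{cor:gf} follows from Theorem \ref{thm:main}, Lemma \ref{lem:regular} and Proposition \ref{prop:gf}, since all cusps of a lattice in $O(n-1,1)$ have rank $n-2$.

\begin{example}\label{ex}
Let $n\ge3$. Take a geometrically finite ping-pong subgroup of $SO_0(n-1,1)$, freely generated by a unipotent element $A_0$ fixing $\xi\in\Sph$ and by loxodromic elements $A_1,\dots,A_n$ whose fixed points span $V$. Put $\ga_ix=A_ix+c_i$, with $\ip{c_0}\xi\ne0$. If $n=3$, choose in addition $c_1,c_2$ so that $\alpha(\ga_1)>0>\alpha(\ga_2)$. The group generated by the $\ga_i$ is discrete and has faithful geometrically finite linear part. It satisfies neither (a) nor (b). So it has a dense orbit, and it acts properly discontinuously on no nonempty open subset of $\R^{n-1,1}$.
\end{example}

\end{document}
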